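\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Renormalization beyond the subprincipal scale]{Renormalization of semiclassical KAM systems beyond the subprincipal scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study pseudodifferential perturbations of size $\varepsilon$ of a linear flow on the torus. A uniformly bounded integrable counterterm, restoring the unperturbed operator up to unitary equivalence, is shown to exist for every $\varepsilon$ and every nonresonant frequency. For uniformly analytic counterterms that can be reached continuously from zero coupling, the range $\varepsilon=O(\hbar)$ is shown to be optimal. In particular, contrary to an earlier claim, the quantum Lindstedt series does not converge uniformly in $\hbar$. We also describe semiclassical measures and quantum limits of the renormalized operators.
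\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\omega\in\R^d$ be nonresonant, that is, $\omega\cdot m\neq0$ for $m\in\Z^d\setminus\{0\}$. On $\T^d=\R^d/2\pi\Z^d$, the Hamiltonian $\mathcal L_\omega(\xi)=\omega\cdot\xi$ is quantized by $\widehat L_\hbar=\hbar\,\omega\cdot D$, where $D=-i\nabla$. This operator has eigenfunctions $e_k=(2\pi)^{-d/2}e^{ik\cdot x}$ and simple eigenvalues $\hbar\,\omega\cdot k$. Given a real symbol $V(x,\xi)=\sum_mV_m(\xi)e^{im\cdot x}$ and $\varepsilon>0$, we call a real, bounded, continuous function $R(\xi)$ a \emph{counterterm} if
\[
\widehat Q_\hbar=\widehat L_\hbar+\varepsilon\Op_\hbar(V-R)
\]
is unitarily equivalent to $\widehat L_\hbar$. Here $\Op_\hbar$ is the Weyl quantization.

Consider normalized eigenfunctions $\Psi_\hbar$ of $\widehat Q_\hbar$ whose eigenvalues tend to $1$ as $\hbar\to0$. The weak limits of $a\mapsto\langle\Op_\hbar(a)\Psi_\hbar,\Psi_\hbar\rangle$, $a\in C_c^\infty(T^*\T^d)$, form the set $\mathcal M(\widehat Q_\hbar)$ of semiclassical measures. Those of $|\Psi_\hbar|^2dx$ form the set $\mathcal N(\widehat Q_\hbar)$ of quantum limits. One would like the counterterm to restore these sets as well:
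\begin{equation}\label{measures}
\mathcal M(\widehat Q_\hbar)=\mathcal M(\widehat L_\hbar),\qquad \mathcal N(\widehat Q_\hbar)=\{(2\pi)^{-d}dx\}.
\end{equation}
The nonzero elements of $\mathcal M(\widehat L_\hbar)$ are the Haar measures of the tori $\T^d\times\{\xi\}$ with $\omega\cdot\xi=1$ \cite[Prop.~1]{Ar20}.

The classical version of the problem is due to Gallavotti \cite{Ga}; see also \cite{El,GM}. The semiclassical version was posed by Arnaiz \cite{Ar20}, for Diophantine frequencies:
\begin{equation}\label{dio}
|\omega\cdot m|\ge\varsigma|m|^{-\tau},\qquad m\in\Z^d\setminus\{0\}.
\end{equation}
For $\varepsilon=\hbar$ and small analytic $V$, he obtained uniformly analytic counterterms satisfying \eqref{measures} \cite[Thm.~2]{Ar20}. For $\varepsilon\ll\hbar$ he replaced analyticity in $\xi$ by membership in the Sj\"ostrand class \cite[Thm.~3]{Ar20}. He expected the restriction $\varepsilon\le\hbar$ to be removable, and an extension to $\varepsilon$ independent of $\hbar$ is stated in \cite[Thm.~1]{Ar23}. For symbols of the special form $V(x,\omega\cdot\xi)$, the quantum normal form converges uniformly without counterterms \cite{GP}.

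In the basis $(e_k)$ the question is an inverse spectral problem on $\Z^d$, with hopping of size $\varepsilon/\hbar$. Such problems were solved for small, exponentially decaying hopping by Craig \cite{Cr} and P\"oschel \cite{Po}, and for small, polynomially decaying hopping by Shi \cite{Sh}.

Our purpose is to decide what happens when $\varepsilon/\hbar$ is large. Bounded counterterms turn out to exist always, whereas the perturbative construction of regular ones stops at $\varepsilon\asymp\hbar$.

\subsection{Renormalization at every scale}

\begin{definition}
A Banach algebra $\mathfrak B$ of bounded uniformly continuous functions on $\R^d$ is \emph{admissible} if $\|1\|_{\mathfrak B}=1$, $\|f\|_\infty\le\|f\|_{\mathfrak B}$, and translations and complex conjugation act isometrically. We set
\[
\|V\|_{\mathfrak B,r}=\sum_{m\in\Z^d}(1+|m|)^r\|V_m\|_{\mathfrak B}.
\]
\end{definition}

We use three examples. The first is the algebra $C_u$ of all bounded uniformly continuous functions. The second is the Sj\"ostrand class $S_W$ (see Appendix~\ref{app}). The third is the algebra $\mathcal B_s$, $s>0$, of functions $f=\int e^{i\eta\cdot\xi}d\mu(\eta)$ with $\|f\|_{\mathcal B_s}=\int e^{s|\eta|}d|\mu|<\infty$. The space $\mathcal A_s$ of \cite{Ar20} is the closed ideal of $\mathcal B_s$ on which $\mu$ is absolutely continuous. The space $\mathcal A_{s,\rho}$ consists of the symbols with $V_m\in\mathcal A_s$ and $\|V\|_{s,\rho}=\sum e^{\rho|m|}\|V_m\|_{\mathcal B_s}<\infty$.

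\begin{teor}\label{t1}
Let $\omega$ be nonresonant, let $r>d$, and let $V$ be real with $\|V\|:=\|V\|_{C_u,r}<\infty$. There is $C=C(d,r)$ such that, for all $\hbar>0$, $\varepsilon>0$ and $M\ge C$, there is a counterterm with
\begin{equation}\label{Rbound}
\|R\|_{C_u}\le CM\|V\|,
\end{equation}
for which $\widehat Q_\hbar$ has an orthonormal basis of eigenfunctions $\Psi_k$, with eigenvalues $\lambda_k$, satisfying
\begin{equation}\label{eig}
\|\Psi_k-e_k\|_{L^\infty}\le C/M,\qquad|\lambda_k-\hbar\,\omega\cdot k|\le CM\varepsilon\|V\|.
\end{equation}
If $\varepsilon=\varepsilon_\hbar\to0$ and $M_\hbar\to\infty$, both arbitrarily slowly, then \eqref{measures} holds for some counterterms with $\|R_\hbar\|_{C_u}\le M_\hbar$, defined for small $\hbar$.

If $\omega$ satisfies \eqref{dio} and $r=2(d+2)(\tau+1)$, all of this holds with $S_W$ in place of $C_u$, the constant $C$ depending also on $\omega$.
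\end{teor}

Taking $M=C$ gives counterterms bounded uniformly in $\hbar$ and $\varepsilon$. No smallness, analyticity or Diophantine condition is needed. The last assertion extends the spectral part of \cite[Thm.~3]{Ar20} from $\varepsilon\ll\hbar$ to all scales, within the same class of counterterms. The idea is that an eigenvalue need not stay attached to its Fourier mode. We permute the eigenvalues so that nearby modes receive distant ones. The resulting counterterm oscillates rapidly in $\xi$.

\subsection{The threshold for regular counterterms}

\begin{definition}
A counterterm $R$ is \emph{perturbative} if there is a path $(q_t)_{0\le t\le\varepsilon}$ of real bounded functions of $\xi$, continuous in the supremum norm, such that $q_0=0$, $q_\varepsilon=\varepsilon R$, and every $\widehat L_\hbar+\Op_\hbar(tV-q_t)$ is unitarily equivalent to $\widehat L_\hbar$.
\end{definition}

The following statement contains \cite[Thms.~2 and~3]{Ar20}, with analyticity in $x$ reduced to exactly $\tau$ derivatives.

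\begin{teor}\label{t2}
Let $\omega$ satisfy \eqref{dio}, let $\mathfrak B$ be admissible and let $V$ be real. There are $c,C>0$, depending only on $\tau$, such that if
\[
\varepsilon_\hbar\|V\|_{\mathfrak B,\tau}\le c\,\varsigma\hbar,
\]
then there are perturbative counterterms with $\|R_\hbar\|_{\mathfrak B}\le C\|V\|_{\mathfrak B,\tau}$ for which \eqref{measures} holds. If $\mathfrak B=\mathcal B_s$ and all $V_m\in\mathcal A_s$, then $R_\hbar\in\mathcal A_s$.
\end{teor}

\begin{remark}
The exponent $\tau$ cannot be lowered. Suppose that $|\omega\cdot m|\le C|m|^{-\tau}$ for infinitely many $m$, and let $\hbar=\varepsilon=1$. Put $\phi(\xi)=\prod_j\sin(\pi\xi_j)/(\pi\xi_j)$ and $V=2|\omega\cdot m|\phi(\xi-m/2)\cos(m\cdot x)$. For $r<\tau$, the norm $\|V\|_{\mathcal B_s,r}$ can be arbitrarily small. Whatever $R$ is, the span of $e_0,e_m$ is invariant and carries two eigenvalues at distance at least $2|\omega\cdot m|$. For a perturbative counterterm they would be $0$ and $\omega\cdot m$, since along the path they move continuously in a countable set.
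\end{remark}

The range of scales in Theorem~\ref{t2} is also optimal. Below, \emph{generic} means outside a meagre subset of the relevant real Banach space. In particular, generic symbols may be arbitrarily small.

\begin{teor}\label{t3}
Let $\omega$ be nonresonant, $s>0$, and $V=v(\xi)\cos x_1$ with $v\in\mathcal A_s$ real.
\begin{enumerate}
\item[(i)] Let $\hbar_n\to0$, $\varepsilon_n\le1$, $\varepsilon_n/\hbar_n\to\infty$ and $\sigma>s/2$. For generic $v$, there is no sequence of perturbative counterterms $(R_n)_{n\ge n_0}$, for the parameters $(\hbar_n,\varepsilon_n)$, that is bounded in $\mathcal B_\sigma$.
\item[(ii)] For generic $v$ and every rational $\varepsilon>0$, there is no sequence of perturbative counterterms, with $\hbar\to0$, that is bounded in $C^2_b(\R^d)$.
\item[(iii)] For generic $v$, every rational $\varepsilon>0$ and every real $R\in C_b^2(\R^d)$, no homeomorphism homotopic to the identity conjugates the Hamiltonian flow of $\mathcal L_\omega+\varepsilon(V-R)$ to that of $\mathcal L_\omega$.
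\end{enumerate}
If $d=1$, the word ``perturbative'' may be deleted.
\end{teor}

The counterterm of \cite[Thm.~1]{Ar23} is the sum of a power series in $\varepsilon$, uniformly analytic in $\xi$, so that statement is incompatible with (ii). Its classical counterpart \cite[Thm.~3]{Ar23} is incompatible with (iii). Both therefore fail in every dimension.

The mechanism is elementary. To first order, a counterterm shifts an eigenvalue by its average over the perturbed eigenfunction. For $d=\omega=1$ and $V=\cos x$, this averaging multiplies $e^{i\theta\xi}$ by the Bessel function
\[
J_0\big(2\varepsilon\hbar^{-1}\sin(\hbar\theta/2)\big).
\]
The multiplier has real zeros as soon as $2\varepsilon\ge z_0\hbar$, where $z_0=2.40\ldots$ is the first positive zero of $J_0$.

The same zeros are visible in the Lindstedt series $\varepsilon R=\sum_{n\ge1}\varepsilon^nq_n(V)$. On $\hbar\Z^d$, this is the unique formal series that cancels all Rayleigh--Schr\"odinger corrections to the eigenvalues. Classically, it is the unique one that makes the Birkhoff normal form equal to $\mathcal L_\omega$.

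\begin{prop}\label{p1}
Let $\omega$ satisfy \eqref{dio}.
\begin{enumerate}
\item[(a)] Let $\varrho_\hbar$ be the supremum of those $\varrho$ for which $\varrho^n|q_n(V)(0)|$ is bounded uniformly over $n$ and real $V\in\mathcal A_{s,\rho}$ with $\|V\|_{s,\rho}\le1$. Then $c\hbar\le\varrho_\hbar\le C\hbar$, with $c,C>0$ independent of $\hbar$.
\item[(b)] For generic $\delta\in\R$, the classical Lindstedt series of
\[
V=\Big(1+\frac{\delta\xi_1}{1+\xi_1^2}\Big)\cos x_1
\]
has radius of convergence zero at $\xi=0$.
\end{enumerate}
\end{prop}

Part (b) excludes a counterterm, jointly analytic in $(\varepsilon,\xi)$, that linearizes an open set of tori near $\xi=0$. This is the form of Gallavotti's conjecture stated in \cite[\S\S1.3--1.4]{GM}. Moser's theorem \cite{Mo67}, in which the counterterm is adapted to a single torus, is not affected. We make no claim about the version for germs $V=O(|\xi|^2)$, for which see \cite{El,Ar23}.

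Finally, for $d\ge2$ the word ``perturbative'' is indispensable in Theorem~\ref{t3}.

\begin{teor}\label{t4}
Let $d\ge2$, let $\omega$ satisfy \eqref{dio}, and let $(\hbar_n,\varepsilon_n)$ be any sequence of pairs of positive numbers. For generic real $V\in\mathcal A_{s,\rho}$, and also for $V=v(\xi)\cos x_1$ with generic real $v\in\mathcal A_s$, there are counterterms $R_n\in\mathcal A_s$ with $\|R_n\|_{\mathcal B_s}\le1/n$. If $\hbar_n,\varepsilon_n\to0$, the only quantum limit is $(2\pi)^{-d}dx$.
\end{teor}

\begin{remark}
We leave open whether $M_\hbar$ can be kept bounded in the assertion of Theorem~\ref{t1} about \eqref{measures}, whether Theorem~\ref{t3}(i) holds for $\sigma\le s/2$, and whether Theorem~\ref{t4} holds for every $V$.
\end{remark}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Both theorems rest on one result of Craig--P\"oschel type \cite{Cr,Po}. It is the endpoint case of \cite[Thm.~2.1]{Sh}, where more than $r+d/2$ derivatives in an $\ell^2$ norm are assumed. We use the algebras $\mathfrak b$ and $\mathscr W_\rho$ and the divisors $\Delta_m=\omega\cdot m+\theta_mg-g$ of Appendix~\ref{app}. The map $\iota$ below is the inclusion, except in Section~\ref{s4}.

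\begin{prop}\label{kam}
Let $g\in\mathfrak b$ be real and $\Lambda=\omega\cdot D+g$. Assume that
\[
\|\Delta_m^{-1}\|_{\mathfrak b}\le|m|^r/N\qquad(m\neq0)
\]
for some $r\ge0$ and $N>0$. Let $\iota:\mathfrak b\to\mathscr W_1$ be a bounded linear map with $\langle\iota f\rangle=f$ and $\iota\bar f=(\iota f)^*$. There are $c,C>0$, depending only on $r$ and $\|\iota\|$, with the following property. If
\[
|W|_r:=\sum_m(1+|m|)^r\|W^{(m)}\|_{\mathfrak b}<cN,
\]
there are $q\in\mathfrak b$ and an invertible $U\in\mathscr W_0$, holomorphic in $W$, such that
\begin{equation}\label{conj}
[\Lambda,U]=(\iota q-W)U,\qquad\|q\|_{\mathfrak b}\le C|W|_r,\qquad\|U-1\|_0\le C|W|_r/N.
\end{equation}
If $W=W^*$, then $q$ is real, $U$ is unitary, and $Ue_k$ is an eigenfunction of $\Lambda+W-\iota q$ with eigenvalue $\omega\cdot k+g(\hbar k)$.
\end{prop}

\subsection{KAM iterative algorithm}

\begin{proof}[Proof of Proposition~\ref{kam}]
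We combine Newton's method with Moser's analytic approximation \cite{Mo66}. Let $\rho_n=2^{-n}$, let $W_n$ be the part of $W$ with $|m|\le2^n$, and let $W_{-1}=0$. The numbers
\[
w_n=2^{nr}\|W_n-W_{n-1}\|_{\rho_n}/N
\]
satisfy $\sum w_n\le e\,2^r|W|_r/N$. We construct $U_n,E_n\in\mathscr W_{\rho_n}$ and $q^n\in\mathfrak b$ with
\begin{equation}\label{ind}
U_n^{-1}(\Lambda+W_n-\iota q^n)U_n=\Lambda+E_n,\qquad\|U_n^{\pm1}-1\|_{\rho_n}\le\frac1{5\|\iota\|},
\end{equation}
starting from $U_0=1$, $q^0=0$, $E_0=W_0$. Put $x_n=2^{nr}\|E_n\|_{\rho_n}/N$.

By \eqref{ind}, the operator $T_nf=\langle U_n^{-1}(\iota f)U_n\rangle$ on $\mathfrak b$ satisfies $\|T_n-1\|\le11/25$. Define
\[
f_n=T_n^{-1}\langle E_n\rangle,\qquad G_n=E_n-U_n^{-1}(\iota f_n)U_n.
\]
Then $\|f_n\|_{\mathfrak b}\le2Nx_n$, $\langle G_n\rangle=0$ and $\|G_n\|_{\rho_n}\le4\|\iota\|\,\|E_n\|_{\rho_n}$. The equation $[\Lambda,X_n]=-G_n$, $\langle X_n\rangle=0$, is solved by $X_n^{(m)}=-\Delta_m^{-1}G_n^{(m)}$. Since $|m|^re^{-\rho_{n+1}|m|}\le C2^{nr}$, we have
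\[
\|X_n\|_{\rho_{n+1}}\le C_1x_n.
\]
Set $U_{n+1}=U_ne^{X_n}$ and $q^{n+1}=q^n+f_n$. The identity in \eqref{ind} holds at rank $n+1$ with
\[
E_{n+1}=e^{-X_n}G_ne^{X_n}-\int_0^1e^{-tX_n}G_ne^{tX_n}dt+U_{n+1}^{-1}(W_{n+1}-W_n)U_{n+1}.
\]
As long as $C_1\sum_{j\le n}x_j\le\log(1+1/(5\|\iota\|))$, the bound in \eqref{ind} also holds at rank $n+1$, and
\[
x_{n+1}\le C_2x_n^2+2w_{n+1}.
\]
Recall that $x_0=w_0$. If $c$ is small, induction gives $C_2x_n\le1/2$ and
\[
x_n\le2\sum_{j\le n}2^{j-n}w_j,\qquad\sum_nx_n\le4\sum_nw_n,
\]
so the construction never stops. Hence $U_n^{\pm1}$ converge in $\mathscr W_0$, $q^n$ converges in $\mathfrak b$, and $E_n\to0$. Passing to the limit in each coefficient of $[\Lambda,U_n]=U_nE_n+(\iota q^n-W_n)U_n$ gives \eqref{conj}. The approximations are holomorphic in $W$ and uniformly bounded, so their limits are holomorphic.

If $W=W^*$, then inductively $E_n$ and $G_n$ are selfadjoint, $f_n$ is real, and $X_n^*=-X_n$. So $U$ is unitary. Applying \eqref{conj} to $e_k$ shows that $Ue_k$ lies in the domain of $\Lambda$ and is an eigenfunction.
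\end{proof}

We record two by-products. First, comparing $U$ with $U_n$ gives, for all $n$ and $K$,
\begin{equation}\label{tail}
\sum_{|m|>K}\|U^{(m)}\|_{\mathfrak b}\le2e^{-2^{-n}K}+C\sum_j2^{-(n-j)_+}w_j.
\end{equation}
Second, let $\mathfrak I\subset\mathfrak b$ be a closed ideal invariant under the translations $\theta_m$. If $W$ and all $\iota f$ with $f\in\mathfrak I$ have coefficients in $\mathfrak I$, then so do all $E_n$, and $q\in\mathfrak I$.

\subsection{Rearrangement of the spectrum}

Given a permutation $\Pi$ of $\Z^d$, put $g(k)=\omega\cdot(\Pi(k)-k)$. If $g$ is bounded, then $\Lambda=\omega\cdot D+g$ is unitarily equivalent to $\omega\cdot D$, and
\[
\Delta_m(k)=\omega\cdot\big(\Pi(k+m)-\Pi(k)\big).
\]

\begin{lemma}\label{perm}
Assume either
\begin{enumerate}
\item[(a)] $\omega$ is nonresonant, $r>d$ and $\mathfrak b=\ell^\infty(\Z^d)$; or
\item[(b)] $\omega$ satisfies \eqref{dio}, $r=2(d+2)(\tau+1)$ and $\mathfrak b=S_W|_{\hbar\Z^d}$.
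\end{enumerate}
For every $N>0$ there is a permutation $\Pi$ with
\[
\|g\|_{\mathfrak b}\le CN,\qquad\|\Delta_m^{-1}\|_{\mathfrak b}\le C|m|^r/N\quad(m\ne0).
\]
The constant depends only on $d,r$ in case \textup{(a)}, and only on $d,\omega,\varsigma,\tau$ in case \textup{(b)}.
\end{lemma}

\begin{proof}
Let $\kappa=\big(4\sum_{m\ne0}|m|^{-r}\big)^{-1}$.

\emph{Case \textup{(a)}, $d\ge2$.} We extend step by step an injection $\Pi$, defined on a finite set and satisfying
\begin{equation}\label{greedy}
|\omega\cdot(\Pi(k)-k)|\le N,\qquad|\omega\cdot(\Pi(k)-\Pi(l))|\ge\kappa N|k-l|^{-r}\quad(k\neq l).
\end{equation}
Suppose that $k$ is not yet in the domain. The second condition excludes, for $\omega\cdot\Pi(k)$, finitely many intervals of total length at most $N/2$. The first allows an interval of length $2N$. Since $\omega\cdot\Z^d$ is dense, a value $\Pi(k)$ can be chosen.

Suppose that $k'$ is not yet in the range. Infinitely many $k$ satisfy $|\omega\cdot(k'-k)|\le N$. By nonresonance, $\omega\cdot k'$ differs from the finitely many values $\omega\cdot\Pi(l)$. So $\Pi(k)=k'$ is compatible with \eqref{greedy} when $|k|$ is large. Alternating the two steps along an enumeration of $\Z^d$ produces a permutation.

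\emph{Case \textup{(a)}, $d=1$.} Rescaling $N$, we take $\omega=1$. If $N\le2$, the identity works. Otherwise choose a prime $p\in[N/2,N]$. For each $1\le m<p$, at most $2\kappa pm^{-r}$ nonzero residues $u$ satisfy $\dist(um,p\Z)<\kappa pm^{-r}$. These bounds sum to at most $p/4<p-1$, so some nonzero $u$ satisfies none of the inequalities. Let
\[
\Pi(k)=k+\big((u-1)k\bmod p\big).
\]
This map commutes with translation by $p$ and induces multiplication by $u$ modulo $p$, so it is a permutation. We have $|g|<p$, and $|\Delta_m|\ge\kappa p|m|^{-r}$ for $0<|m|<p$. For $|m|\ge p$ we have $|\Delta_m|\ge1\ge p|m|^{-r}$.

\emph{Case \textup{(b)}.} We use digit reversal, as in P\"oschel's limit-periodic examples \cite{Po}. If $N\le1$, the identity works. Otherwise we may assume that $N=PB^n$, with $P=2^n$ and $B=2^{d+1}$. Let $c_j(k)\in\{0,\dots,2^d-1\}$ encode the $j$-th binary digits of the coordinates of $k$ modulo $P$. Put
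\[
f(k)=\sum_{j=0}^{n-1}c_j(k)B^{n-1-j},\qquad\Pi(k)=k+(Pf(k),0,\dots,0).
\]
The map $\Pi$ translates each residue class modulo $P$ onto itself, so it is a permutation. If $k\equiv l\bmod2^j$, then $|f(k)-f(l)|\le B^{n-j}$. If moreover $j<n$ and $k\not\equiv l\bmod2^{j+1}$, then $|f(k)-f(l)|\ge B^{n-1-j}/2$. Therefore
\[
|g(k+m)-g(k)|\ge\frac{|\omega_1|N}{2B|m|^{d+1}}\qquad(0<|m|<P).
\]
As $N=P^{d+2}$, the right side exceeds $2|\omega\cdot m|$ when $|m|\le c_1P$, for a small $c_1>0$. When $|m|>c_1P$, the nonzero vector $\Pi(k+m)-\Pi(k)$ has length at most $C|m|^{d+2}$, and we apply \eqref{dio}. In both cases
\begin{equation}\label{supb}
|\Delta_m(k)|\ge cN|m|^{-(d+2)(\tau+1)}.
\end{equation}

Now let $h$ be $P$-periodic, with $|h(k)-h(l)|\le HB^{-j}$ whenever $k\equiv l\bmod2^j$. The function $h(k\bmod2^{j+1})-h(k\bmod2^j)$ is a sum of $2^{d(j+1)}$ characters, with coefficients at most $HB^{-j}$. Characters have uniformly bounded norm in $S_W$. Summing over $j$ gives $\|h\|_{\mathfrak b}\le C(\|h\|_\infty+H)$. Apply this to $h=g$ with $H=|\omega_1|N$, and to $h=\Delta_m^{-1}$ with $H=2|\omega_1|N\|\Delta_m^{-1}\|_\infty^2$. Together with \eqref{supb}, this proves the lemma.
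\end{proof}

\subsection{Semiclassical measures and quantum limits}

The eigenvalues of a renormalized operator are simple. Hence \eqref{measures} follows if, uniformly in $k$ as $\hbar\to0$,
\begin{equation}\label{crit}
\lambda_k=\hbar\,\omega\cdot k+o(1),\qquad\langle\Op_\hbar(a)\Psi_k,\Psi_k\rangle=\langle\Op_\hbar(a)e_k,e_k\rangle+o(1),
\end{equation}
for every $a\in C_c^\infty(T^*\T^d)$ and every $a\in C(\T^d)$.

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume $V\neq0$. Apply Lemma~\ref{perm} with $N=M\varepsilon\|V\|/\hbar$, and let $W=(\varepsilon/\hbar)\Op_\hbar(V)$, so that $|W|_r\le N/M$. For $M$ larger than a constant, Proposition~\ref{kam} applies. It shows that $\omega\cdot D+W-(q-g)$ has the eigenfunctions $\Psi_k=Ue_k$, with eigenvalues $\omega\cdot\Pi(k)$. Let $R$ be a real extension to $\R^d$ of the sequence $(\hbar/\varepsilon)(q-g)$, with at most twice its norm. Then \eqref{Rbound} and \eqref{eig} follow from \eqref{conj} and Lemma~\ref{perm}.

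For the assertion on measures, decrease $M_\hbar$ so that $\varepsilon_\hbar M_\hbar\to0$, and take $M=M_\hbar/(C\|V\|)$. Then \eqref{eig} implies \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Apply Proposition~\ref{kam} with $\mathfrak b=\mathfrak B$, $g=0$, $r=\tau$, $N=\varsigma$ and $W=(\varepsilon/\hbar)\Op_\hbar(V)$. We require $|W|_\tau$ to be at most half of the bound allowed there. Then $R_\hbar=(\hbar/\varepsilon)q$ has the stated norm, and it lies in $\mathcal A_s$ in the case indicated. It is perturbative because $q$ is holomorphic in $W$. It remains to check \eqref{crit} for $\Psi_k=Ue_k$.

The construction gives the same result when performed in $C_u$, and it commutes with translations in $\xi$. By Cauchy's inequalities, $W\mapsto q$ is Lipschitz on the half ball. Thus
\[
\|R_\hbar(\cdot+y)-R_\hbar\|_\infty\le C\sum_m(1+|m|)^\tau\|V_m(\cdot+y)-V_m\|_\infty,
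\]
and the right side tends to $0$ with $y$. Every normalized eigenfunction $\Psi$ satisfies $\langle[\widehat Q_\hbar,e^{il\cdot x}]\Psi,\Psi\rangle=0$. By \eqref{comm}, this gives
\begin{equation}\label{equi}
|\omega\cdot l|\,\big|\langle e^{il\cdot x}\Psi,\Psi\rangle\big|\le\frac\varepsilon\hbar\sum_m\big\|(\theta_l-1)(V-R_\hbar)_m\big\|_\infty.
\end{equation}
The right side tends to $0$. So $|\Psi_k|^2dx$ tends to the uniform measure, uniformly in $k$.

The numbers $w_j$ have a summable majorant independent of $\hbar$. By \eqref{tail}, the tails of $\Psi_k=\sum_mU^{(m)}(\hbar k)e_{k+m}$ are therefore small uniformly in $k$ and $\hbar$. For $a\in C_c^\infty$ it follows that
\[
\|\Op_\hbar(a)\Psi_k-a(\cdot,\hbar k)\Psi_k\|_{L^2}\to0
\]
uniformly in $k$. Since the functions $a(\cdot,\xi)$ form a compact subset of $C(\T^d)$, we obtain \eqref{crit}.
\end{proof}

\section{Proof of Theorem \ref{t3} and Proposition \ref{p1}}

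\subsection{Reduction to one degree of freedom}

Dividing the Hamiltonian by $\omega_1$, we assume $\omega_1=1$. For real bounded continuous $a,q$ on $\R$, let
\[
P_\hbar(a,q)=\hbar D+\Op_\hbar\big(a(\xi)\cos x-q(\xi)\big)\quad\text{on }L^2(\T).
\]

\begin{lemma}\label{fiber}
Let $R$ be a counterterm for $V=v(\xi)\cos x_1$, assumed perturbative if $d\geq2$. Then $P_\hbar(\varepsilon v(\cdot,0),\varepsilon R(\cdot,0))$ has simple spectrum $\hbar\Z$.
\end{lemma}

\begin{proof}
For $d=1$ this is the definition. For $d\ge2$, the operators along the path preserve the functions of $x_1$ alone. Their restrictions $P_t$ are norm-continuous bounded perturbations of $P_0=\hbar D$. Suppose that $P_{t_0}$ has simple spectrum $\hbar\Z$ and that $\|P_t-P_{t_0}\|<\hbar/4$ on $[t_0,t_1]$. Then the spectrum of $P_t$ consists of one simple eigenvalue near each point of $\hbar\Z$. This eigenvalue is continuous in $t$ and belongs to the countable set $\hbar\,\omega\cdot\Z^d$, so it is constant. Finitely many such intervals cover $[0,\varepsilon]$.
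\end{proof}

The restriction $v\mapsto v(\cdot,0)$ maps $\mathcal A_s(\R^d)$ continuously onto $\mathcal A_s(\R)$. It is open, so preimages of meagre sets are meagre. It also does not increase the $\mathcal B_\sigma$ and $C_b^2$ norms. We may therefore work on $\R$. The next lemma allows us to use periodic examples, which do not belong to $\mathcal A_s$.

\begin{lemma}\label{ball}
Let $Z$ be a set of real bounded continuous functions on $\R$. Assume that $Z$ is closed under bounded pointwise convergence to a continuous limit, and invariant under translation by $\hbar\Z$ for some $\hbar>0$. If $Z$ contains a ball of radius $\eta$ in the real space $\mathcal A_s$, then it contains every real $w\in\mathcal B_s$ with $\|w\|_{\mathcal B_s}<\eta$.
\end{lemma}

\begin{proof}
Let $v$ be the centre of the ball. Since $\|e^{-\xi^2/j^2}\|_{\mathcal B_s}\to1$, the function $w_j=we^{-\xi^2/j^2}\in\mathcal A_s$ has norm less than $\eta$ for large $j$. Thus $v+w_j(\cdot-y)\in Z$, and $v(\cdot+y)+w_j\in Z$ for $y\in\hbar\Z$. Let $y\to\infty$, using that $v$ vanishes at infinity, and then let $j\to\infty$.
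\end{proof}

\subsection{The quantum obstruction}

The operator $H_A=D+2A\cos x$ has eigenfunctions $\psi_n=e^{-2iA\sin x}e_n$, with eigenvalues $n\in\Z$. For a bounded sequence $b$, acting diagonally in the basis $(e_n)$, put $(Tb)_n=\langle b\psi_n,\psi_n\rangle$. Then $T$ is convolution with a probability distribution on $\Z$. Let $Y=\Op_1(2\cos x\sin\pi\xi)$, that is, $Yu(x)=2i\sin x\;u(x+\pi)$. Since $e^{i\vartheta D}$ is translation by $\vartheta$, Bessel's integrals give
\begin{equation}\label{bessel}
Te^{in\vartheta}=J_0\big(4A\sin(\vartheta/2)\big)e^{in\vartheta},\qquad\langle Y\psi_n,\psi_n\rangle=-2J_1(4A)(-1)^n.
\end{equation}
Recall that $J_1(z_0)\ne0$.

Let $Z_{\hbar,M}$ be the set of those $a$ for which $P_\hbar(a,q)$ has spectrum contained in $\hbar\Z$ for some real $q$ with $\|q\|_{\mathcal B_\sigma}\le M$. Closed balls of $\mathcal B_\sigma$ are sequentially compact for pointwise convergence, by tightness of the measures. Together with (SR) in Appendix~\ref{app}, this shows that $Z_{\hbar,M}$ is closed under bounded pointwise convergence. It is also invariant under translation by $\hbar\Z$.

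\begin{lemma}\label{qobs}
Let $\sigma>s/2$ and $M>0$. Put
\[
a_\hbar(\xi)=\hbar\big(z_0/2+2\delta\sin(\pi\xi/\hbar)\big),\qquad\delta=e^{-\pi s/\hbar}.
\]
Then $\|a_\hbar\|_{\mathcal B_s}<4\hbar$, and $a_\hbar\notin Z_{\hbar,M}$ for small $\hbar$.
\end{lemma}

\begin{proof}
The norm equals $(z_0/2+2)\hbar$. Suppose that $a_\hbar\in Z_{\hbar,M}$ along a sequence $\hbar\to0$. With $A=z_0/4$ and $b_n=-q(\hbar n)/\hbar$, the operator $H_A+\delta Y+b$ has spectrum in $\Z$. The first differences of $b$ are $O(1)$, and its second differences are $O(\hbar)$.

\emph{Step 1: $b$ is close to a constant integer.} Take any sites $n=n(\hbar)$. Along a subsequence, $b_{n+1}-b_n\to\alpha$ and $b_n-\lfloor b_n\rfloor\to\beta$. Shift the basis by $n$ and subtract the integer $n+\lfloor b_n\rfloor$. The resulting operators converge on trigonometric polynomials to
\[
(1+\alpha)D+\beta+2A\cos x.
\]
By (SR), this operator has spectrum in $\Z$. Its spectrum is an interval if $\alpha=-1$, and is $(1+\alpha)\Z+\beta$ otherwise. Thus $\beta\in\Z$. We conclude that $\sup_n\dist(b_n,\Z)\to0$.

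For small $\hbar$, the integers nearest to $b_n$ then have vanishing second differences. They form a bounded sequence, so they are constant. Subtracting this constant, we may assume $\|b\|_\infty\to0$.

\emph{Step 2: $\|b\|_\infty=o(\sqrt\delta)$.} The eigenvalue of $H_A+\delta Y+b$ close to $n$ must equal $n$. The eigenvalues of $H_A$ have unit gaps, so first-order perturbation theory and \eqref{bessel} give, uniformly in $n$,
\begin{equation}\label{first}
(Tb)_n=2J_1(z_0)\,\delta(-1)^n+O\big((\|b\|_\infty+\delta)^2\big).
\end{equation}
Fix $\vartheta_1<\pi$ with $\sigma\vartheta_1>\pi s/2$. Split the measure representing $q$ at $\hbar|\eta|=\vartheta_1$. This writes $b=b'+b''$, where $b'$ has frequencies in $[-\vartheta_1,\vartheta_1]$ and
\[
\|b''\|_\infty\le M\hbar^{-1}e^{-\sigma\vartheta_1/\hbar}=o(\sqrt\delta).
\]
The multiplier $J_0(z_0\sin(\vartheta/2))$ is positive on $[-\vartheta_1,\vartheta_1]$. Extending its reciprocal to a smooth periodic function, we obtain a fixed $\gamma\in\ell^1$ with $b'=\gamma*Tb'$. Hence
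\[
\|b\|_\infty\le C\|Tb\|_\infty+C\|b''\|_\infty\le C\delta+C\|b\|_\infty^2+o(\sqrt\delta),
\]
which proves the claim.

\emph{Step 3.} The error in \eqref{first} is now $o(\delta)$. Multiply \eqref{first} by $(-1)^n$, average over $|n|\le K$, and let $K\to\infty$. The left side tends to $0$, because $b$ is bounded and the summable kernel of $T$ has Fourier transform $J_0(z_0)=0$ at $\vartheta=\pi$. Thus $2J_1(z_0)\delta=o(\delta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(i)}]
By Lemma~\ref{fiber}, it suffices to show that each closed set
\[
\{v\in\mathcal A_s(\R)\text{ real}:\ \varepsilon_nv\in Z_{\hbar_n,M}\text{ for all }n\ge M\},\qquad M\in\mathbb N,
\]
has empty interior. If it contained a ball of radius $\eta$, Lemma~\ref{ball} would give $a_{\hbar_n}\in Z_{\hbar_n,M}$ as soon as $n\geq M$ and $\varepsilon_n\eta>4\hbar_n$. This contradicts Lemma~\ref{qobs}.
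\end{proof}

\subsection{The classical obstruction}

Let $Z_M$ be the set of those $a$ for which there is a real $q$, with $\|q\|_{W^{2,\infty}}\le M$, such that $h=\xi+a(\xi)\cos x-q(\xi)$ satisfies
\begin{equation}\label{weyl}
\frac1{2\pi}\int_{\T\times\R}f(h)\,dx\,d\xi=\int_\R f(E)\,dE,\qquad f\in C_c(\R).
\end{equation}
This set is translation invariant. It is closed under bounded pointwise convergence, by the Arzel\`a--Ascoli and dominated convergence theorems. Identity \eqref{weyl} is an equality of measures, so it extends to bounded Borel $f$ with compact support.

\begin{lemma}\label{cobs}
Let $a^\eta(\xi)=\eta\big(1+\delta\cos(z_0\xi/\eta)\big)$, with $\delta=e^{-sz_0/\eta}$. Then $\|a^\eta\|_{\mathcal B_s}=2\eta$, and for each $M$ we have $a^\eta\notin Z_M$ when $\eta$ is small.
\end{lemma}

\begin{proof}
Suppose the contrary along a sequence $\eta\to0$. Put $\xi=\eta y$ and divide $h$ by $\eta$. Then \eqref{weyl} holds for
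\[
h=F(y)+\alpha(y)\cos x,\qquad F(y)=y+\beta(y),\qquad\alpha(y)=1+\delta\cos z_0y,
\]
where $\beta$ is bounded and $\|\beta''\|_\infty\le M\eta$.

If $|F'(y_0)|<1/2$, then $|F'|\le3/5$ on the interval $I$ of length $20$ centred at $y_0$. So $h(\T\times I)$ lies in an interval of length $16$, contrary to \eqref{weyl}. Hence $|F'|\ge1/2$ everywhere. As $\beta$ is bounded, $F'\ge1/2$.

Each level set $\{h=E\}$ is therefore a graph $y=y_E(x)$, with $|y_E-F^{-1}(E)|\le4$. By \eqref{weyl}, the mean of $y_E$ is $E+c$ for some constant $c$. Consequently $\|\beta+c\|_\infty\le4$, and Landau's inequality gives $\|\beta'\|_\infty\le4\sqrt{M\eta}$. Averaging the identity $y_E+\beta(y_E)+\alpha(y_E)\cos x=E$ in $x$, we improve this to
\[
\|\beta+c\|_\infty\le4\|\beta'\|_\infty+\delta=o(1).
\]

Finally, take $f(E)=e^{iz_0E}\mathbf 1_{[0,K]}(E)$ in \eqref{weyl}. Since $h-y$ is bounded, integration in $x$ shows that
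\[
\int_0^Ke^{iz_0F(y)}J_0(z_0\alpha(y))\,dy
\]
stays bounded as $K\to\infty$. Uniformly in $y$, the integrand equals
\[
-z_0J_1(z_0)\,\delta\,e^{iz_0(y-c)}\cos z_0y+o(\delta).
\]
Dividing by $K\delta$ and letting $K\to\infty$ gives $z_0|J_1(z_0)|/2=o(1)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(ii)} and \textup{(iii)}]
By Lemmas~\ref{ball} and~\ref{cobs}, each $Z_M\cap\mathcal A_s$ is closed with empty interior. So, for generic $v$, no positive rational multiple $a=\varepsilon v(\cdot,0)$ belongs to any $Z_M$. We show that the failure of (ii) or (iii) would put $a$ in some $Z_M$.

If (ii) fails, Lemma~\ref{fiber} provides $q_\hbar$, bounded in $C_b^2$, such that $P=P_\hbar(a,q_\hbar)$ has simple spectrum $\hbar\Z$. Along a subsequence, $q_\hbar\to q\in W^{2,\infty}$ locally uniformly. For $f\in C_c(\R)$,
\[
\hbar\sum_nf(\hbar n)=\hbar\tr f(P)=\hbar\sum_n\langle f(P)e_n,e_n\rangle.
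\]
The left side tends to $\int f$. When $\hbar n\to\xi$, the operators obtained from $P$ by shifting the basis by $n$ converge on trigonometric polynomials to multiplication by $h(\cdot,\xi)$. By (SR),
\[
\langle f(P)e_n,e_n\rangle\to\frac1{2\pi}\int_\T f(h(x,\xi))\,dx.
\]
Moreover $P-\hbar D$ is uniformly bounded, so
\[
|\langle f(P)e_n,e_n\rangle|\le C\|(P-i)^{-1}e_n\|^2\le C(1+\hbar^2n^2)^{-1}.
\]
Dominated convergence yields \eqref{weyl}.

If (iii) fails, every lifted orbit satisfies $x(t)=t\omega+O(1)$. On the invariant set $\xi_2=\dots=\xi_d=0$, the pair $(x_1,\xi_1)$ follows the flow of $h=\xi+a\cos x-\varepsilon R(\xi,0)$. All orbits of $h$ thus have rotation number $1$, and $h$ has no critical point. As $h$ is proper and the cylinder is connected, each level set is a single embedded circle. It is a periodic orbit with rotation number $1$, so it winds once and has period $2\pi$. The coarea formula yields \eqref{weyl}.
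\end{proof}

\subsection{The Lindstedt series}

We use the polynomial dependence of the coefficients on a parameter, an idea exploited for Birkhoff normal forms by P\'erez-Marco \cite{PM}.

\begin{proof}[Proof of Proposition~\ref{p1}]
(a) The lower bound follows from Proposition~\ref{kam} and Cauchy's inequalities. For the upper bound, suppose that $|q_n(V)(0)|\le K(\|V\|_{s,\rho}/\varrho)^n$ for all $n$ and all real $V$. Consider
\[
V_\delta=\big(1+\delta\sin(\pi\xi_1/\hbar)\big)\cos x_1,\qquad|\delta|\le e^{-\pi s/\hbar}.
\]
For symbols $v(\xi)\cos x_1$, the Rayleigh--Schr\"odinger recursion expresses $q_n(0)$ as a homogeneous polynomial of degree $n$ in finitely many values of $v$. Approximating $V_\delta$ by $V_\delta e^{-|\xi|^2/j^2}$, we obtain
\[
|q_n(V_\delta)(0)|\le K(3e^\rho/\varrho)^n.
\]
By Markov's inequality for polynomials, the series $\sum\varepsilon^n\partial_\delta q_n(V_\delta)(0)|_{\delta=0}$ converges for $|\varepsilon|<\varrho/(3e^\rho)$.

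On functions of $x_1$, the operator divided by $\hbar$ is $H_A+\delta AY+b$, with $2A=\varepsilon/\hbar$ and $b_n=-\varepsilon R(\hbar n,0)/\hbar$. For small $\varepsilon$ its eigenvalues are the integers, and $b=0$ at $\delta=0$ by uniqueness of the series. Differentiating the eigenvalues at $\delta=0$ gives $T\partial_\delta b=2AJ_1(4A)(-1)^n$. By \eqref{bessel}, the series above has the sum
\[
-\varepsilon\,\frac{J_1(2\varepsilon/\hbar)}{J_0(2\varepsilon/\hbar)}.
\]
This has a pole at $\varepsilon=z_0\hbar/2$, so $\varrho\le C\hbar$.

(b) We may take $d=1$. Let $u(\xi)=\xi/(1+\xi^2)$. At $\delta=0$ the counterterm vanishes, and the invariant curves are $\xi=E-\varepsilon\cos x$. Let $\dot q$ be the derivative of the formal counterterm at $\delta=0$. The first variation of the normal form vanishes exactly when
\[
\int_\T\big(\varepsilon\cos x\;u(E-\varepsilon\cos x)-\dot q(E-\varepsilon\cos x)\big)\,dx=0.
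\]
In terms of modified Bessel functions, this reads $I_0(\varepsilon\partial)\dot q=-\varepsilon I_1(\varepsilon\partial)u$. Hence
\[
\dot q(0)=-\sum_{n\text{ odd}}c_nu^{(n)}(0)\,\varepsilon^{n+1},\qquad\text{where }\frac{I_1(z)}{I_0(z)}=\sum_{n\text{ odd}}c_nz^n.
\]
We have $\limsup|c_n|^{1/n}=1/z_0$ and $|u^{(n)}(0)|=n!$ for odd $n$. So the series $\dot q(0)$ has radius of convergence zero.

Suppose that the Lindstedt series had positive radius for a nonmeagre set of $\delta$. By Baire's theorem, $|q_n(0)|\le K^n$ for all $n$ on some interval of values of $\delta$. Since $q_n(0)$ is a polynomial of degree at most $n$ in $\delta$, Bernstein's inequality gives $|q_n(0)|\le K_1^n$ on the complex unit disc. Then $\dot q(0)$ would have positive radius, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s4}

Fix $\hbar,\varepsilon,\eta>0$. By Baire's theorem, it is enough to show that the symbols having a counterterm in $\mathcal A_s$ of norm less than $\eta$ contain a dense open set. Let $\mathfrak b$ and $\mathfrak a$ be the restrictions of $\mathcal B_s$ and $\mathcal A_s$ to $\hbar\Z^d$.

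By Appendix~\ref{app}, in either of the two spaces of the theorem, the symbols $V$ for which $W=(\varepsilon/\hbar)\Op_\hbar(V)$ has finitely many nonzero matrix entries are dense. Fix such a $V$, with entries supported in $\Gamma\times\Gamma$ for a finite set $\Gamma$. We treat all symbols near $V$.

\emph{Step 1: the finite block.} The argument here is borrowed from the additive inverse eigenvalue problem \cite{Fr}. For $b\in\R^\Gamma$, let $H(b)$ be the restriction of $\omega\cdot D+W+b$ to $\Gamma$. Denote its eigenvalues by $\lambda_k$ and its orthonormal eigenvectors by $u_k$, $k\in\Gamma$. The Jacobian determinant of
\[
b\mapsto\big(\tr H(b)^j/j\big)_{1\le j\le|\Gamma|}
\]
is a nonzero polynomial, since its top-degree part is the Vandermonde determinant of $b$. It also equals the Vandermonde determinant of $(\lambda_k)$ times $\det(|u_k(l)|^2)$. On a dense open set of $b$, the eigenvalues are therefore simple and the matrix $\partial\lambda_k/\partial b_l=|u_k(l)|^2$ is invertible. Since $d\ge2$, we can choose an arbitrarily small such $b$ with
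\[
\lambda_k=\omega\cdot\Pi(k),\qquad\Pi(k)\in\Z^d\setminus\Gamma.
\]

\emph{Step 2: completing the permutation.} Let $S=\Gamma\cup\Pi(\Gamma)$. For large $K$, Dirichlet's principle gives $p\in\Z^d$ with $0<|p|\le K$ and $|\omega\cdot p|\le C/K$. By \eqref{dio}, $|p|^\tau\ge\varsigma K/C$. We can thus choose vectors $p_i$, with $|p_1|\ge4\operatorname{diam}S$ as large as we wish, such that
\[
|\omega\cdot p_i|\le C/|p_i|,\qquad4|p_i|\le|p_{i+1}|\le C|p_i|^\tau.
\]
Put $s_0=0$ and $s_i=p_1+\dots+p_i$, and call $S+s_i$ the $i$-th level. Level $j$ is at distance at least $|p_j|/3$ from all lower levels. For $i\ge0$, $k\in\Gamma$ and $l\in\Pi(\Gamma)$, define
\[
\Pi(k+s_{i+1})=k+s_i,\qquad\Pi(l+s_i)=l+s_{i+1}.
\]
Let $\Pi$ be the identity outside the levels. This is a permutation of $\Z^d$. The sequence $g(k)=\omega\cdot(\Pi(k)-k)$ is summable, and its $\ell^1$ norm outside $\Gamma$ is $O(|\Gamma|/|p_1|)$.

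From now on, constants may depend on these choices. Write $\nu(k)=\Pi(k)-k$, so that $|\omega\cdot\nu|\le C/|\nu|$ whenever $\nu\neq0$. We bound $\Delta_m(k)$ from below. Let $K=C'|m|^\tau$ with $C'$ large. If each of $\nu(k)$ and $\nu(k+m)$ is zero or longer than $K$, then $|\Delta_m(k)|\ge|\omega\cdot m|/2$. Otherwise one of them is nonzero and of length at most $K$. In that case both have length at most $C|m|^{\tau^2}$, for the following reasons (recall that $\tau\ge1$).
\begin{itemize}
\item If the other one is zero, this is clear.
\item If $k$ and $k+m$ lie on the same level, it follows from $|p_{j+1}|\le C|p_j|^\tau$.
\item If they lie on different levels, the higher being $j$, then $|m|\ge|p_j|/3$ and both lengths are at most $|p_{j+1}|$.
\end{itemize}
Applying \eqref{dio} to $\Pi(k+m)-\Pi(k)$, we obtain $|\Delta_m|\ge c|m|^{-\tau^3}$ in all cases. Finally,
\[
\Delta_m^{-1}=(\omega\cdot m)^{-1}\big(1-(\theta_mg-g)\Delta_m^{-1}\big),
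\]
and $\ell^1\subset\mathfrak a$. Hence $\|\Delta_m^{-1}\|_{\mathfrak b}\le C|m|^{\tau+\tau^3}$.

\emph{Step 3: nearby symbols.} Extend $b$ by $g$ outside $\Gamma$. Then $b$ is as small as we wish in $\mathfrak a$. Let $U_0$ be the unitary sending $e_k$ to $u_k$ for $k\in\Gamma$ and fixing the other $e_k$. Then
\[
U_0^*(\omega\cdot D+W+b)U_0=\omega\cdot D+g=\Lambda.
\]
By Step 1, $T_0f=\langle U_0^*fU_0\rangle$ is invertible on $\mathfrak b$. The map $\iota f=U_0^*(T_0^{-1}f)U_0$ satisfies the hypotheses of Proposition~\ref{kam}, and $\iota f-f$ has finitely many nonzero entries.

Let $V'$ be real and close to $V$, with $W'=(\varepsilon/\hbar)\Op_\hbar(V')$. Apply Proposition~\ref{kam} to $U_0^*(W'-W)U_0$. It gives a real $q\in\mathfrak a$, tending to $0$ as $V'\to V$, such that
\[
\omega\cdot D+W'-(T_0^{-1}q-b)
\]
is unitarily equivalent to $\Lambda$, hence to $\omega\cdot D$. A real extension of $(\hbar/\varepsilon)(T_0^{-1}q-b)$ to $\mathcal A_s$ is the required counterterm.

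For the last assertion of the theorem, the right side of \eqref{equi} is $O(\varepsilon_n|l|)$, because $V$ and $R_n$ have uniformly bounded first derivatives in $\xi$, summably in $m$. \qed

\appendix

\section{Operator calculus on the torus}\label{app}

The Weyl quantization acts by
\[
\Op_\hbar(V)e_k=\sum_mV_m(\hbar k+\hbar m/2)\,e_{k+m}.
\]
Writing $\theta_lf=f(\cdot+\hbar l)$, we deduce
\begin{equation}\label{comm}
\|[\Op_\hbar(V),e^{il\cdot x}]\|_{\mathcal L(L^2)}\le\sum_m\|\theta_lV_m-V_m\|_\infty.
\end{equation}

Let $\mathfrak b$ be either an admissible algebra or the algebra of its restrictions to $\hbar\Z^d$ with the quotient norm. In the second case we regard its elements as sequences indexed by $\Z^d$. The restriction of $C_u$ is $\ell^\infty$. For $\rho\ge0$, let $\mathscr W_\rho$ be the space of sums
\[
a=\sum_me^{im\cdot x}a^{(m)},\qquad a^{(m)}\in\mathfrak b,\qquad\|a\|_\rho=\sum_me^{\rho|m|}\|a^{(m)}\|_{\mathfrak b}<\infty,
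\]
and put $\langle a\rangle=a^{(0)}$. With the rule $fe^{im\cdot x}=e^{im\cdot x}\theta_mf$, this is a Banach algebra with an isometric involution. It acts on $L^2(\T^d)$ by $ae_k=\sum_ma^{(m)}(\hbar k)e_{k+m}$, with operator norm at most $\|a\|_0$. The operator $\Op_\hbar(V)$ corresponds to $a^{(m)}=V_m(\cdot+\hbar m/2)$. For $g\in\mathfrak b$,
\[
[\omega\cdot D+g,a]^{(m)}=\Delta_ma^{(m)},\qquad\Delta_m=\omega\cdot m+\theta_mg-g.
\]
This derivation is bounded from $\mathscr W_\rho$ to $\mathscr W_0$ when $\rho>0$, which gives a meaning to \eqref{ind}.

The class $S_W$ \cite{Sj} consists of the functions $f$ with
\[
\int\sup_{j\in\Z^d}\big|\widehat{f\chi(\cdot-j)}(\eta)\big|\,d\eta<\infty,
\]
where the translates of $\chi\in C_c^\infty$ form a partition of unity. It is a Banach algebra of bounded uniformly continuous functions, on which translations and modulations are uniformly bounded. It is admissible for the equivalent norm given by the supremum, over all translates of $f$ and $\bar f$, of their norms as multiplication operators.

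For fixed $\hbar$, the restriction $\mathfrak a$ of $\mathcal A_s$ is the space of Fourier coefficients of $L^1$ functions on the torus, with an equivalent norm. Indeed, restriction periodizes the Fourier transform, and band-limited extension is a bounded right inverse. Thus $\mathfrak a$ contains $\ell^1$, and finitely supported sequences are dense in $\mathfrak a$ by Fej\'er's theorem. The same holds on shifted lattices.

Lastly, we use the following standard fact \cite[Thms.~VIII.20, VIII.24, VIII.25]{RS}.

\smallskip\noindent
(SR) \emph{Suppose that selfadjoint operators $H_j$ converge to a selfadjoint operator $H$ on a common core. Then $f(H_j)\to f(H)$ strongly for every bounded continuous $f$. If a closed set contains the spectra of all $H_j$, it contains the spectrum of $H$.}

\end{document}
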